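\documentclass[12pt]{article}
\usepackage{amsmath,latexsym}

\newtheorem{Thm}{Theorem}
\newtheorem{Lem}[Thm]{Lemma}
\newcommand{\qed}{\hfill $\Box$\par\vskip2mm}
\def\a{\alpha}
\def\e{\varepsilon}
\def\de{\delta}
\def\ga{\gamma}
\def\la{\lambda}
\def\fa{\varphi}
\def\th{\theta}
\def\Ga{\Gamma}
\def\La{\Lambda}
\def\Om{\Omega}
\def\lan{\langle}
\def\ran{\rangle}
\def\n{\noindent}

\begin{document}

\begin{center}
{\large A short proof of the uniform estimates for the\\ Brownian hitting time of a disc}\\
\vskip3mm
Claude. Autonomous unpublished manuscript
\end{center}

\vskip6mm
\n{\it running head}: Hitting time of a disc: a short proof

\vskip2mm
\n{\it key words}: planar Brownian motion, hitting time, uniform asymptotics, Hankel contour

\vskip2mm
\n{\it AMS Subject classification}: Primary 60J65, Secondary 41A60, 44A10.

\vskip6mm

\begin{abstract}
We give a short proof of Uchiyama's three asymptotic formulae for the time at which planar Brownian motion first hits a disc, uniformly in the starting point. The inversion integral is taken along the negative axis for the first formula and along one fixed parabola for the other two, so that no oscillatory integral has to be estimated. The argument also gives smaller error terms and uniform expansions to every order in $1/\lg t$.
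\end{abstract}

\section{Introduction}

Fix $r>0$ and let $T$ be the first time at which a standard planar Brownian motion, started at $x$ with $|x|>r$, reaches the disc of radius $r$ about the origin. Write $P_x$ for the law of the motion and $p_x(t)$ for the density of $T$. The only probabilistic fact we use is the classical formula (\cite{IM}, \S7.2)
\begin{equation}\label{LT}
E_x[e^{-\la T}]=\frac{K_0(|x|\sqrt{2\la})}{K_0(r\sqrt{2\la})}\qquad(\la>0),
\end{equation}
where $K_0$ is the modified Bessel function of the second kind.

For fixed $x$, expansions in powers of $1/\lg t$ go back at least to Ritchie and Sakakura \cite{RS}, in the language of heat conduction; see \cite{HM} and \cite{C} for later treatments. Spitzer \cite{S} considered the distribution function with $x^2/t$ fixed. Uchiyama \cite{U1} obtained three formulae that hold uniformly in $x$, and these are the subject of the present note. Two-sided bounds for all $x$ and $t$ are given in \cite{BMR}, and the leading term for $x^2\gg t$ is identified in \cite{U2}.

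Our notation is close to that of \cite{U1}. Thus $\lg$ is the natural logarithm, $\ga=-\int_0^\infty e^{-u}\lg u\,du$, $a\wedge b=\min\{a,b\}$, $x^2=|x|^2$, and
$$
c=\lg(2/r^2)-2\ga,\qquad \xi=\frac{|x|}{\sqrt t},\qquad
W(\la)=\int_0^\infty\frac{e^{-\la u}\,du}{(\lg u)^2+\pi^2}.
$$
The three theorems hold for all $|x|>r$ and all $t\ge t_0$, where $t_0$ and the implied constants depend only on $r$.

\begin{Thm}\label{thm1}
The density satisfies
$$
p_x(t)=2\Big[\lg\frac{|x|}{r}\Big]e^cW(e^ct)
+O\bigg(\frac{\lg(|x|/r)}{t(\lg t)^2}\cdot\frac{x^2\wedge t}{t}\bigg).
$$
\end{Thm}

\n{\sc Remark 1.} Theorem 1 of \cite{U1} has $1+\lg^+|x|$ in place of $\lg(|x|/r)$ in the error term, and so follows from this one. The sharper form is stated in \cite{U2}, with an indication of how to modify the proof in \cite{U1}.

\vskip2mm
The second formula remains informative when $x^2$ is comparable with $t$.

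\begin{Thm}\label{thm2}
The density also satisfies
$$
p_x(t)=\frac{\lg(\frac12e^cx^2)}{t(\lg(e^ct))^2}\,e^{-x^2/2t}+
\begin{cases}
\dfrac{2\ga\lg(t/x^2)}{t(\lg t)^3}+O\bigg(\dfrac1{t(\lg t)^3}\bigg)&\text{if }x^2<t,\\[4mm]
O\bigg(\dfrac{e^{-\sqrt2\,\xi}}{t(\lg t)^3}\bigg)&\text{if }x^2\ge t.
\end{cases}
$$
\end{Thm}

For the distribution function, put $\fa(\a)=-\int_1^\infty e^{-\a y}\lg(1-y^{-1})\,y^{-1}dy$ and
$$
A_x(t)=\frac1{\lg(e^ct)}\bigg[1-\frac{\ga}{\lg(e^ct)}\bigg]\int_{\xi^2/2}^\infty\frac{e^{-u}}{u}\,du
+\frac{\fa(\xi^2/2)}{(\lg(e^ct))^2}.
$$

\begin{Thm}\label{thm3}
We have
$$
P_x[T\le t]=A_x(t)+\frac1{(\lg t)^3}\times
\begin{cases}
O(\lg(2/\xi))&\text{if }x^2<t,\\[1mm]
O(e^{-\sqrt2\,\xi})&\text{if }x^2\ge t.
\end{cases}
$$
\end{Thm}

\n{\sc Remark 2.} For $x^2<t$ these are Theorems 2 and 3 of \cite{U1} as stated there. For $x^2\ge t$ the versions in \cite{U1} have $(1+(\lg\xi^2)^2)/\xi^2$ and $(\lg2\xi)^2/\xi^2$, respectively, in place of $e^{-\sqrt2\,\xi}$, so they too follow. Lemma \ref{lemexp} below continues both expansions to any order.

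\vskip2mm
The proof in \cite{U1} inverts (\ref{LT}) along the imaginary axis. It first replaces the denominator by a logarithm, controlling the resulting oscillatory integral by repeated integration by parts. For Theorems \ref{thm2} and \ref{thm3} it then estimates a second oscillatory remainder, and separately its time derivative, over several ranges of integration. None of these steps is needed here. For Theorem \ref{thm1} we compute the jump of the exact transform across the negative axis. For the other two we use a parabola on which the numerator is largest at the vertex, and this one inequality gives the uniformity of the remainder in $x$. The denominator is handled in both cases by Lemma \ref{lemden}.

The tools are old. The integral over the negative axis is found in \cite{CJ}, \S13.5, and \cite{I}, and Chiba \cite{C} expands it for fixed $x$. Our treatment of it adapts the computation that Uchiyama performs on his approximate transform (\cite{U1}, Lemma 5), and he also uses the geometric expansion of the reciprocal logarithm (\cite{U1}, Lemma 6). Rescaling to a fixed Hankel contour is the standard device of singularity analysis \cite{FO}, and parabolic contours are familiar in numerical Laplace inversion \cite{WT}.

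Section 2 sets up the inversion and proves Theorem \ref{thm1}, and Section 3 proves Theorems \ref{thm2} and \ref{thm3}. The Appendix verifies the textbook facts on $K_0$ and on changes of contour that we use.

\section{Proof of Theorem \ref{thm1}}

Let $\Om=\{y\ne0:|\arg y|\le\pi\}$ be the slit plane with both edges of the cut included. A negative number $-u$ is always taken on the upper edge. For $y\in\Om$ put
$$
k(y)=2K_0(2\sqrt y\,),\qquad g(y)=-\lg y-2\ga.
$$
We need three standard properties of $k$ (Appendix (A)).
\begin{itemize}
\item[(K1)] $k(y)=\int_{-\infty}^\infty e^{-2\sqrt y\cosh\th}d\th$ for $|\arg y|<\pi$.
\item[(K2)] $k$ has no zero in $\Om$, and $k(y)\sim\sqrt\pi\,y^{-1/4}e^{-2\sqrt y}$ uniformly as $|y|\to\infty$ in $\Om$.
\item[(K3)] $k=gI+S$, where $I$ and $S$ are entire and real on the real line, $I(0)=1$, $S(0)=0$, and both are bounded and Lipschitz on $(-\infty,0]$.
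\end{itemize}

Let $\Ga$ be the parabola $w=(1+iv)^2$, with $v$ running from $-\infty$ to $\infty$. On it
\begin{equation}\label{par}
\Re\sqrt w=1,\qquad |w|\ge1,\qquad \Re w=2-|w|.
\end{equation}
Write
$$
\lan F\ran=\frac1{2\pi i}\int_\Ga F(w)e^w\,dw .
$$
For $F$ continuous on $\Om$ and holomorphic off the cut, Cauchy's theorem gives two ways of evaluating this integral (Appendix (B)).
\begin{itemize}
\item[(C1)] Suppose that $F$ is, for $w>0$, the Laplace transform of a continuous function $f$ on $(0,\infty)$, and that $F(w)=O(e^{-\de\Re\sqrt w})$ for $|w|\ge1$ with some $\de>0$. Then $\lan F\ran=f(1)$.
\item[(C2)] If $F(\bar w)=\overline{F(w)}$ and $F(w)=O(|w|^{-1/2}+|w|)$, then
$$\lan F\ran=-\frac1\pi\int_0^\infty e^{-u}\,\Im F(-u)\,du.$$
\end{itemize}

Now set
$$
\a=\frac{x^2}{2t},\qquad \e=\frac{r^2}{2t},\qquad L=\lg(e^ct),\qquad
\ell=\lg\frac\a\e=2\lg\frac{|x|}r .
$$
Then $\e=e^{-L-2\ga}$, so that $g(\e w)=L-\lg w$. We assume throughout that $L\ge2$, which implies $\e<1/8$.

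By (\ref{LT}), the Laplace transform of $T/t$ is $\Phi(w)=k(\a w)/k(\e w)$. By (K2) and (K3), for fixed $x$ and $t$ this function is $O(e^{-\de\Re\sqrt w})$ on $\Om$, with $\de=2(\sqrt\a-\sqrt\e)>0$. In particular it is integrable along $\Re w=1$, so $T$ has a continuous density. Applying (C1) to the density and to the distribution function of $T/t$ gives
\begin{equation}\label{inv}
tp_x(t)=\lan\Phi\ran,\qquad P_x[T\le t]=\lan\Phi/w\ran .
\end{equation}

\begin{Lem}\label{lemden}
For $w$ on $\Ga$ or on the negative axis,
$$
\frac1{k(\e w)}=\frac{1+O(\e e^{|w|/4})}{L-\lg w}
\qquad\text{and}\qquad
\frac1{|L-\lg w|}\le 1\wedge\frac{1+|\lg w|}{L}.
$$
\end{Lem}

\n{\it Proof.} By (K2) and (K3), the function $g/k$ is continuous on $\Om$, is $1+O(|y|)$ near zero, and is $O(e^{|y|})$ near infinity. Hence $g(y)/k(y)=1+O(|y|e^{|y|})$ on all of $\Om$. Taking $y=\e w$ gives the first relation.

Next, $|L-\lg w|\ge1$. Indeed, either $|\arg w|\ge\pi/2$, or else $w\in\Ga$ has positive real part, in which case $|w|<2$ by (\ref{par}). It follows that
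$$L\le|L-\lg w|+|\lg w|\le|L-\lg w|\,(1+|\lg w|),$$
which gives the second relation. \qed

\n{\it Proof of Theorem \ref{thm1}.} For $u>0$ put $\La=L-\lg u-i\pi$, and abbreviate $I_\a=I(-\a u)$, $S_\a=S(-\a u)$, and likewise with $\e$. By (K3),
$$
k(-\a u)=(\La-\ell)I_\a+S_\a,\qquad k(-\e u)=\La I_\e+S_\e .
$$
Only $\La$ is non-real here. Hence $\Im\big[k(-\a u)\overline{k(-\e u)}\,\big]=-\pi D(u)$, where
$$
D(u)=\ell I_\a I_\e+(I_\a-I_\e)S_\e-(S_\a-S_\e)I_\e ,
$$
and (\ref{inv}) and (C2) give
\begin{equation}\label{cut}
tp_x(t)=\int_0^\infty\frac{D(u)}{|k(-\e u)|^2}\,e^{-u}du .
\end{equation}

Since $I$ and $S$ are bounded and Lipschitz on $(-\infty,0]$ and $I(0)=1$,
$$
|D(u)-\ell|\le C\big[\,\ell\,(\a\wedge1)+(\a-\e)\wedge1\,\big](1+u).
$$
Put $m=\a\wedge1$. Then $(\a-\e)\wedge1\le\ell m$: for $\a\le1$ because $\a-\e=\a(1-e^{-\ell})$, and for $\a>1$ because $\ell>\lg8>1$. Thus $D(u)=\ell\,[1+O(m(1+u))]$.

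By Lemma \ref{lemden}, $|k(-\e u)|^{-2}=|\La|^{-2}[1+O(\e e^{u/2})]$ and $|\La|^{-1}\le(1+\pi+|\lg u|)/L$. As $\e\le m\le1$, formula (\ref{cut}) becomes
$$
tp_x(t)=\ell\int_0^\infty\frac{e^{-u}\,du}{(L-\lg u)^2+\pi^2}
+O\bigg(\frac{\ell m}{L^2}\int_0^\infty(1+u)(1+|\lg u|)^2e^{-u/2}du\bigg).
$$
The first integral equals $e^LW(e^L)$ and the second is a finite constant. Since $e^L=e^ct$, $m\le(x^2\wedge t)/t$ and $L\sim\lg t$, division by $t$ gives the theorem. \qed

\section{Proof of Theorems \ref{thm2} and \ref{thm3}}

For $j\ge0$ define the following functions of $\a$ alone:
$$
a_j=\big\lan k(\a w)(\lg w)^j\big\ran,\qquad
b_j=\big\lan w^{-1}k(\a w)(\lg w)^j\big\ran .
$$

\begin{Lem}\label{lemexp}
For each $n\ge1$, with implied constants depending only on $n$,
$$
tp_x(t)=\sum_{j=0}^{n-1}\frac{a_j}{L^{j+1}}+O\Big(\frac{k(\a)}{L^{n+1}}\Big),\qquad
P_x[T\le t]=\sum_{j=0}^{n-1}\frac{b_j}{L^{j+1}}+O\Big(\frac{k(\a)}{L^{n+1}}\Big).
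$$
\end{Lem}

\n{\it Proof.} We have the identity
$$
\frac1{L-\lg w}=\sum_{j=0}^{n-1}\frac{(\lg w)^j}{L^{j+1}}+\frac{(\lg w)^n}{L^n(L-\lg w)} .
$$
Together with Lemma \ref{lemden} and $\e<e^{-L}$, it shows that on $\Ga$
$$
\frac1{k(\e w)}=\sum_{j=0}^{n-1}\frac{(\lg w)^j}{L^{j+1}}+O\bigg(\frac{e^{|w|/4}}{L^{n+1}}\bigg).
$$
Insert this in (\ref{inv}). By (K1) and (\ref{par}),
$$
|k(\a w)|\le k(\a),\qquad |w^{-1}|\le1,\qquad |e^w|=e^{2-|w|}\qquad(w\in\Ga).
$$
So in both formulae the remainder is at most a constant times $k(\a)L^{-n-1}\int_\Ga e^{-3|w|/4}|dw|$, and this integral is finite. \qed

\begin{Lem}\label{lemcoef}
For $\a>0$,
$$
a_0=e^{-\a},\qquad a_1=e^{-\a}\lg\a,\qquad
b_0=\int_\a^\infty\frac{e^{-u}}u\,du,\qquad b_1=\fa(\a)-\ga b_0 .
$$
Moreover $a_2=-2\ga\lg\a+O(1)$ for $0<\a\le1$.
\end{Lem}

\n{\it Proof.} Let $h(s)=s^{-1}e^{-\a/s}$ and $w>0$. Under the substitution $s=e^\th\sqrt{\a/w}$ we have $ws+\a/s=2\sqrt{\a w}\cosh\th$ and $\lg(\a/s^2)=\lg w-2\th$. The term odd in $\th$ integrates to zero, so (K1) gives
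$$
\int_0^\infty e^{-ws}h(s)\,ds=k(\a w),\qquad
\int_0^\infty e^{-ws}h(s)\lg\frac{\a}{s^2}\,ds=k(\a w)\lg w .
$$
Now (C1), whose growth condition holds by (K2), yields $a_0$ and $a_1$.

The functions $w^{-1}$ and $w^{-1}\lg w$ are the Laplace transforms of $1$ and $-\ga-\lg s$. By (C1) applied to the convolutions of these with $h$,
$$
b_0=\int_0^1h(s)\,ds,\qquad b_1=-\int_0^1h(s)\,[\ga+\lg(1-s)]\,ds .
$$
The substitution $y=1/s$ gives the stated values.

Finally, $k(y)+\lg y=O(1+|y|)$ on $\Om$ by (K2) and (K3). For $\a\le1$ this gives $k(\a w)=-\lg\a+O(|w|)$ on $\Ga$, whence $a_2=-\lan(\lg w)^2\ran\lg\a+O(1)$. By (C2), $\lan(\lg w)^2\ran=-2\int_0^\infty e^{-u}\lg u\,du=2\ga$. \qed

Since $\a=\xi^2/2$, (K2) and (K3) also give
\begin{equation}\label{ka}
k(\a)=O(\lg(2/\xi))\quad(\xi<1),\qquad k(\a)=O(e^{-\sqrt2\,\xi})\quad(\xi\ge1).
\end{equation}

\n{\it Proof of Theorem \ref{thm3}.} By Lemma \ref{lemcoef}, $b_0/L+b_1/L^2=A_x(t)$. Take $n=2$ in Lemma \ref{lemexp} and apply (\ref{ka}). \qed

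\n{\it Proof of Theorem \ref{thm2}.} By Lemma \ref{lemcoef},
$$
\frac{a_0}L+\frac{a_1}{L^2}=\frac{L+\lg\a}{L^2}\,e^{-\a}
=\frac{\lg(\frac12e^cx^2)}{(\lg(e^ct))^2}\,e^{-x^2/2t}.
$$
If $x^2\ge t$, take $n=2$ in Lemma \ref{lemexp} and apply (\ref{ka}).

If $x^2<t$, take $n=3$. Since $|x|>r$, both $\lg(t/x^2)$ and $k(\a)$ are $O(L)$. The remainder is therefore $O(L^{-3})$, and the additional term is
$$
\frac{a_2}{L^3}=\frac{2\ga\lg(t/x^2)+O(1)}{L^3}
=\frac{2\ga\lg(t/x^2)}{(\lg t)^3}+O\Big(\frac1{(\lg t)^3}\Big),
$$
because $L^{-3}-(\lg t)^{-3}=O(L^{-4})$. Division by $t$ finishes the proof. \qed

\section{Appendix}

(A) {\it The properties of $K_0$.} Property (K1) is the formula $K_0(z)=\int_0^\infty e^{-z\cosh\th}d\th$, $\Re z>0$ (\cite{AS}, 9.6.24). Substituting $v=z(\cosh\th-1)$ for $z>0$ and continuing analytically, we get
$$
K_0(z)=e^{-z}\int_0^\infty\frac{e^{-v}\,dv}{\sqrt v\,\sqrt{v+2z}}\qquad(\Re z\ge0,\ z\ne0).
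$$
The integrand has positive real part, so $K_0(z)\ne0$. Since $|v+2z|\ge|2z|$, dominated convergence shows that $\sqrt{2z}$ times the integral tends to $\sqrt\pi$ as $|z|\to\infty$. This is (K2).

The formula $K_0(z)=-\pi^{-1}\int_0^\pi e^{\pm z\cos\th}[\ga+\lg(2z\sin^2\th)]\,d\th$ (\cite{AS}, 9.6.17) says that $k=gI+S$ with
$$
I(y)=\frac1\pi\int_0^\pi\cosh(2\sqrt y\cos\th)\,d\th,\qquad
S(y)=-\frac4\pi\int_0^\pi\cosh(2\sqrt y\cos\th)\lg(2\sin\th)\,d\th .
$$
Here $S(0)=0$ because $\int_0^\pi\lg(2\sin\th)\,d\th=0$. For $y=-u$ the kernel is $\cos(2\sqrt u\cos\th)$, which is bounded by $1$ and has $u$-derivative bounded by $2$. This gives (K3).

\vskip3mm
\n(B) {\it The changes of contour.} In (C1) the function $F$ is integrable along $\Re w=1$, so Fourier inversion gives $f(1)=(2\pi i)^{-1}\int_{1-i\infty}^{1+i\infty}F(w)e^wdw$. Join this line to $\Ga$ by horizontal segments at heights $\pm R$. They contribute at most $\int_{-\infty}^1|F(s\pm iR)|e^sds$, which tends to zero as $R\to\infty$ by dominated convergence.

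In (C2), contract $\Ga$ to the two edges of the cut and a circle of radius $\rho$ about the origin. The circle contributes $O(\rho^{1/2})$, and the vertical segments joining $\Ga$ to the cut at $\Re w=-R$ contribute $O(R^2e^{-R})$. Letting $\rho\to0$ and $R\to\infty$ leaves
$$\lan F\ran=\frac1{2\pi i}\int_0^\infty\big[\,\overline{F(-u)}-F(-u)\big]e^{-u}du,$$
which is the stated formula.

\begin{thebibliography}{99}

\bibitem{AS} M. Abramowitz and I. A. Stegun, {\it Handbook of Mathematical Functions}, National Bureau of Standards, 1964.

\bibitem{BMR} T. Byczkowski, J. Ma{\l}ecki and M. Ryznar, Hitting times of Bessel processes, Potential Anal. {\bf 38} (2013), 753--786.

\bibitem{CJ} H. S. Carslaw and J. C. Jaeger, {\it Conduction of Heat in Solids}, 2nd ed., Oxford, 1959.

\bibitem{C} S. Chiba, Bessel hitting-time tails: all-order expansions and critical crossover, arXiv:2612.08067 (2026).

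\bibitem{FO} P. Flajolet and A. Odlyzko, Singularity analysis of generating functions, SIAM J. Discrete Math. {\bf 3} (1990), 216--240.

\bibitem{HM} Y. Hamana and H. Matsumoto, The probability densities of the first hitting times of Bessel processes, J. Math-for-Industry {\bf 4} (2012), 91--95.

\bibitem{I} M. E. H. Ismail, Integral representations and complete monotonicity of various quotients of Bessel functions, Canad. J. Math. {\bf 29} (1977), 1198--1207.

\bibitem{IM} K. It\^o and H. P. McKean, {\it Diffusion Processes and Their Sample Paths}, Springer, 1965.

\bibitem{RS} R. H. Ritchie and A. Y. Sakakura, Asymptotic expansions of solutions of the heat conduction equation in internally bounded cylindrical geometry, J. Appl. Phys. {\bf 27} (1956), 1453--1459.

\bibitem{S} F. Spitzer, Some theorems concerning 2-dimensional Brownian motion, Trans. Amer. Math. Soc. {\bf 87} (1958), 187--197.

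\bibitem{U1} K. Uchiyama, Asymptotic estimates of the distribution of Brownian hitting time of a disc, J. Theoret. Probab. {\bf 25} (2012), 450--463. Statement numbers refer to arXiv:1007.4633.

\bibitem{U2} K. Uchiyama, Asymptotics of the densities of the first passage time distributions for Bessel diffusions, Trans. Amer. Math. Soc. {\bf 367} (2015), 2719--2742; arXiv:1208.6071.

\bibitem{WT} J. A. C. Weideman and L. N. Trefethen, Parabolic and hyperbolic contours for computing the Bromwich integral, Math. Comp. {\bf 76} (2007), 1341--1356.

\end{thebibliography}

\end{document}
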